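\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\SJ}{{\mathcal{J}}}
\newcommand{\SP}{{\mathcal{P}}}
\newcommand{\SQ}{{\mathcal{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\langle k\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[The K\"unneth formula for real polarizations]{The K\"unneth formula for real polarizations via the open mapping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the K\"unneth formula of Miranda and Presas for the Geometric Quantization of a product of manifolds with real polarizations. The only analytic tools are Fourier series and the open mapping theorem. One factor is assumed to have finite dimensional quantization, and the other two original hypotheses, compactness and a good covering, are not needed. As applications we recover \'Sniatycki's theorem on Lagrangian fibrations and quantize products with a linearly polarized $2$-torus.
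\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Geometric Quantization looks for the quantum states of a classical system among the sections of a line bundle over its phase space. A real polarization is a foliation of the phase space by Lagrangian leaves, and the states should be the sections that are flat along those leaves. Holonomy often forces every such section to vanish. Following Kostant \cite{Ko}, one therefore keeps the sheaf $\SJ$ of local flat sections and takes its total cohomology as the quantization. For a fibration by tori, \'Sniatycki \cite{Sn} showed that this cohomology counts the Bohr-Sommerfeld fibres.

A system made of two independent parts should be quantized by a tensor product. This is the central tool in the work of Miranda and Presas \cite[Theorem 3.4]{MP}.

\begin{theorem}[Miranda-Presas]\label{thm:MP}
Let $M_1$ and $M_2$ be prequantized symplectic manifolds with real polarizations. Suppose that $M_1$ is compact with finite dimensional quantization and that $M_2$ has a good covering. Then, for every $n$,
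$$H^n(M_1\times M_2,\SJ_{12})\cong\bigoplus_{p+q=n}H^p(M_1,\SJ_1)\otimes H^q(M_2,\SJ_2).$$
\end{theorem}

In this article we prove the formula from finite dimensionality alone (Theorem \ref{thm:Kun}). The difficulty is to choose primitives of exact forms on $M_1$ so that they depend smoothly on a point of $M_2$. The complex involved is not elliptic, so Hodge theory does not provide such a choice.

The proof in \cite{MP} starts with the product of $M_1$ and a closed ball, which it treats by a Poincar\'e lemma and a Fourier expansion. It then globalizes by Mayer-Vietoris sequences, the five lemma and induction on a covering. The closest other work is that of Bertelson \cite{Be} on foliated cohomology, the case of trivial coefficients. She proves the formula when one factor has finite dimensional Hausdorff cohomology. To do so she identifies the complex of the product with a completed tensor product, and obtains a continuous right inverse of the differential from the splitting theory of Fr\'echet spaces \cite[Chapter 30]{MV}. Her paper also explains Grothendieck's K\"unneth theorem \cite{Gr}, which rests on the exactness of completed tensor products with nuclear spaces and assumes that both factors have Hausdorff cohomology. For trivial coefficients, the statement of Theorem \ref{thm:Kun} appears without a detailed proof in Matsumoto's survey \cite[Theorem 10]{Ma}.

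Our point is that the primitives need not be chosen linearly. We expand a family of closed forms in a Fourier series in the parameter and write each coefficient, separately, as a preferred representative plus an exact form. The open mapping theorem lets us do this with terms small enough to be summed. An induction on the degree then finishes the proof. We use no nuclear spaces, topological tensor products, splitting theorems or Mayer-Vietoris sequences.

The ingredients have precedents. Fourier expansion in the parameter is used in \cite{MP}, where it is applied to cohomology classes rather than to primitives. A finite dimensional space of representatives is used in \cite{Be}. Lemma \ref{lem:lift} is a known consequence of Grothendieck's theory (compare \cite[Proposition 43.9]{Tr}), and we prove it directly in a few lines. The final induction is the usual zig-zag in a double complex \cite{BT}. Our contribution is to show that these elementary steps are enough.

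\vspace{5mm}
\noindent{\bf Organization of this paper:}
\vspace{3mm}

Section 2 fixes the notation for the Kostant complex. Section 3 contains the whole proof of the K\"unneth formula. The last two sections are applications, to torus fibrations and to linear polarizations of the $2$-torus.

\section{Geometric Quantization via the Kostant complex}

Manifolds are smooth, Hausdorff, second countable and without boundary. Let $(M,\omega)$ be a symplectic manifold, $L$ a Hermitian line bundle with a compatible connection of curvature $-i\omega$, and $\SP\subset TM$ a real polarization. Let $N^{1/2}$ be a square root of $N=\bigwedge^{\rm top}\SP\otimes\C$. The form $\omega$ identifies $\SP$ with the dual of $TM/\SP$, so the Bott connection induces a flat connection along the leaves on $N^{1/2}$. As $\omega$ vanishes on the leaves, the bundle $E=L\otimes N^{1/2}$ has a flat connection $\nabla$ along $\SP$. We write $\SJ$ for the sheaf of sections of $E$ annihilated by $\nabla$.

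\begin{definition}
The \emph{quantization} of $(M,\SP)$ is $\SQ(M,\SP)=\bigoplus_p H^p(M,\SJ)$.
\end{definition}

\subsection{The Kostant complex}
The connection extends to a differential $\nabla$ on the spaces
$$K^p(M)=\Gamma\big(M,\textstyle\bigwedge^p\SP^*\otimes E\big),\qquad K^{-1}(M)=0.$$
We recall why this complex computes $H^*(M,\SJ)$. In a foliated box, parallel transport from a transversal gives a flat frame of $E$. In this frame $\nabla$ is the exterior derivative along the plaques, which is exact in positive degrees by the usual homotopy formula. So the sheaves $K^p$ form a fine resolution of $\SJ$.

With uniform convergence of all derivatives on compact sets, $K^p(M)$ is a Fr\'echet space and $\nabla$ is continuous. Hence the subspace $Z^p(M)$ of closed forms is also a Fr\'echet space.

\subsection{Products}
Given two such manifolds, we equip $M_1\times M_2$ with the product polarization and the bundle $E_1\boxtimes E_2$. Its sheaf of flat sections is $\SJ_{12}$. Its Kostant complex $C$ is bigraded by the degrees along the two factors,
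$$C=\bigoplus_{p,q} C^{p,q},\qquad \nabla=\nabla_1+\nabla_2,$$
where $\nabla_1$ and $\nabla_2$ have bidegrees $(1,0)$ and $(0,1)$.

Let $(e_\nu)$ be a frame of $\bigwedge^q\SP_2^*\otimes E_2$ over an open set $V\subset M_2$. On $M_1\times V$, a form $\alpha\in C^{p,q}$ has a unique expression
\begin{equation}\label{eq:local}
\alpha=\sum_\nu\alpha_\nu(y)\wedge e_\nu,\qquad\text{and}\qquad
\nabla_1\alpha=\sum_\nu\nabla\big(\alpha_\nu(y)\big)\wedge e_\nu .
\end{equation}
Here each coefficient $\alpha_\nu(y)\in K^p(M_1)$ is a \emph{smooth family}, meaning that it is jointly smooth in $(x,y)\in M_1\times V$. In particular $\nabla_1$ commutes with multiplication by functions on $M_2$.

For $a\in K^p(M_1)$ and $b\in K^q(M_2)$, the product $a\wedge b\in C^{p,q}$ of the pull-backs satisfies
\begin{equation}\label{eq:Leibniz}
\nabla(a\wedge b)=\nabla a\wedge b+(-1)^p a\wedge\nabla b .
\end{equation}
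Thus $\Psi([a]\otimes[b])=[a\wedge b]$ is well defined in cohomology.

\section{The K\"unneth formula}

The following statement contains Theorem \ref{thm:MP}.

\begin{theorem}[K\"unneth formula]\label{thm:Kun}
If $H^p(M_1,\SJ_1)$ is finite dimensional for all $p\le n$, then
$$\Psi:\bigoplus_{p+q=n}H^p(M_1,\SJ_1)\otimes H^q(M_2,\SJ_2)\longrightarrow H^n(M_1\times M_2,\SJ_{12})$$
is an isomorphism.
\end{theorem}

\begin{remark}
Some finiteness is necessary. If both factors are $\R^2$ polarized by vertical lines, then in degree zero $\Psi$ is the map $C^\infty(\R)\otimes C^\infty(\R)\to C^\infty(\R^2)$, whose image does not contain $e^{x_1x_2}$.
\end{remark}

\begin{remark}
The proof uses only that each $E_i$ is flat along a foliation. It therefore applies equally to foliated cohomology.
\end{remark}

For every $p$ choose a vector space of representatives $W^p\cong H^p(M_1,\SJ_1)$, so that
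$$Z^p(M_1)=W^p\oplus\nabla K^{p-1}(M_1)$$
algebraically. Let $D^{p,q}\subset C^{p,q}$ be the linear span of the forms $w\wedge b$ with $w\in W^p$ and $b\in K^q(M_2)$. The theorem will follow from the next proposition.

\begin{proposition}\label{prop:prim}
If $W^p$ is finite dimensional, every $\alpha\in C^{p,q}$ with $\nabla_1\alpha=0$ can be written as $\alpha=\delta+\nabla_1\beta$, with $\delta\in D^{p,q}$ and $\beta\in C^{p-1,q}$.
\end{proposition}

We first need a lemma on sequences. For $k\in\Z^m$ put $\kk=1+|k|^2$. A sequence $(g_k)_{k\in\Z^m}$ in a Fr\'echet space is \emph{rapidly decreasing} if $\kk^jg_k\to0$ as $|k|\to\infty$, for every $j\geq 0$. Recall the open mapping theorem: a continuous linear surjection between Fr\'echet spaces is open \cite[Theorem 17.1]{Tr}.

\begin{lemma}\label{lem:lift}
Let $T:F\to G$ be a continuous linear surjection of Fr\'echet spaces. Every rapidly decreasing sequence $(g_k)$ in $G$ is the image of a rapidly decreasing sequence $(f_k)$ in $F$.
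\end{lemma}

\begin{proof}
Take a basis $F=U_0\supset U_1\supset\cdots$ of balanced neighbourhoods of $0$. Let $j(k)$ be the largest integer $j\in[0,|k|]$ such that $\kk^jg_k\in T(U_j)$; note that $j=0$ qualifies. Choose $f_k$ with
$$Tf_k=g_k,\qquad \kk^{j(k)}f_k\in U_{j(k)}.$$
Each $T(U_j)$ is a neighbourhood of $0$, so any fixed $j$ qualifies when $|k|$ is large. Hence $j(k)\to\infty$. Given $i$ and $j$, for large $|k|$ we have $j(k)\ge\max(i,j)$, and then $\kk^if_k\in U_{j(k)}\subset U_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
Put $m=\dim M_2$ and fix a basis $(h_s)$ of $W^p$. Consider first a smooth family $z(y)\in Z^p(M_1)$ that is $2\pi$-periodic in each coordinate of $y\in\R^m$. Its Fourier coefficients
$$z_k=(2\pi)^{-m}\int_{[0,2\pi]^m}z(y)\,e^{-ik\cdot y}\,dy$$
are closed, by differentiation under the integral. Moreover $\kk^{j}z_k$ is the $k$-th Fourier coefficient of $(1-\Delta_y)^{j}z$. Each of its derivatives is therefore bounded on compact subsets of $M_1$, uniformly in $k$. As $j$ is arbitrary, $(z_k)$ is rapidly decreasing in $Z^p(M_1)$.

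Since $W^p$ is finite dimensional,
$$T:W^p\times K^{p-1}(M_1)\to Z^p(M_1),\qquad T(w,a)=w+\nabla a,$$
is a continuous linear surjection of Fr\'echet spaces. Lemma \ref{lem:lift} gives $z_k=w_k+\nabla a_k$ with $(w_k)$ and $(a_k)$ rapidly decreasing. The series $\sum w_ke^{ik\cdot y}$ and $\sum a_ke^{ik\cdot y}$ then converge locally uniformly, with all their derivatives in $x$ and $y$. Fourier inversion gives
\begin{equation}\label{eq:family}
z(y)=\sum_s c_s(y)\,h_s+\nabla\big(a(y)\big),
\end{equation}
with smooth functions $c_s$ and a smooth family $a(y)\in K^{p-1}(M_1)$.

Now take a locally finite covering of $M_2$ by coordinate cubes $V_\lambda\cong(0,2\pi)^m$, and functions $\rho_\lambda\in C_c^\infty(V_\lambda)$ with $\sum\rho_\lambda^2=1$. In a frame over $V_\lambda$, the coefficients \eqref{eq:local} of $\rho_\lambda\alpha$ are smooth families of closed forms. They have compact support in $y$, so they extend periodically. Applying \eqref{eq:family} to each of them, we get
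$$\rho_\lambda\alpha=\sum_s h_s\wedge b_{\lambda s}+\nabla_1\beta_\lambda\qquad\text{on }M_1\times V_\lambda,$$
with $b_{\lambda s}\in K^q(V_\lambda)$. Multiplying by $\rho_\lambda$, extending by zero and adding, we obtain
\[
\alpha=\sum_s h_s\wedge\Big(\sum_\lambda\rho_\lambda b_{\lambda s}\Big)+\nabla_1\Big(\sum_\lambda\rho_\lambda\beta_\lambda\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kun}]
The map $W^p\otimes K^q(M_2)\to D^{p,q}$ is bijective. Indeed, if $\sum h_s\wedge b_s=0$ with the $h_s$ linearly independent, then reading the coefficients \eqref{eq:local} at each $y$ shows that all $b_s$ vanish. By \eqref{eq:Leibniz}, $\nabla(w\wedge b)=(-1)^pw\wedge\nabla b$ for $w\in W^p$. So $D=\bigoplus D^{p,q}$ is a subcomplex of $C$ with cohomology $\bigoplus W^p\otimes H^q(M_2,\SJ_2)$, and its inclusion induces $\Psi$. We claim that
\begin{equation}\label{eq:claim}
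\text{if $\alpha\in C$ has degree $r\le n$ and $\nabla\alpha\in D$, then $\alpha\in D+\nabla C$.}
\end{equation}

Write $\alpha=\alpha_0+\dots+\alpha_p$ with $\alpha_i\in C^{i,r-i}$ and $p\le r$. We use induction on $p$, starting from the empty sum. The component of $\nabla\alpha$ of bidegree $(p+1,r-p)$ is $\nabla_1\alpha_p$, which therefore lies in $D$. At each $y$, its coefficients \eqref{eq:local} belong to $W^{p+1}$ and are exact, so they vanish. Proposition \ref{prop:prim} now gives $\alpha_p=\delta+\nabla_1\beta$. The form
$$\alpha-\delta-\nabla\beta=\alpha_0+\dots+\alpha_{p-1}-\nabla_2\beta$$
has degree at most $p-1$ along $M_1$, and its differential $\nabla\alpha-\nabla\delta$ lies in $D$. The induction hypothesis applies to it, and \eqref{eq:claim} follows.

By \eqref{eq:claim}, every closed form of degree $n$ is cohomologous to one in $D$. Thus $\Psi$ is surjective. If $\delta\in D$ has degree $n$ and $\delta=\nabla\alpha$, then \eqref{eq:claim} gives $\alpha=\delta'+\nabla\beta$ with $\delta'\in D$, so that $\delta=\nabla\delta'$. Thus $\Psi$ is injective.
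\end{proof}

\section{Applications I: Lagrangian torus fibrations}

As in \cite[Section 4]{MP}, the K\"unneth formula reduces \'Sniatycki's theorem to the case of an annulus. Theorem \ref{thm:Kun} applies directly to open annuli, since it requires no compactness. In this section $S^1=\R/2\pi\Z$.

\begin{lemma}\label{lem:annulus}
Let $I$ be a bounded open interval. Polarize $I\times S^1$ by circles, and let $E$ be trivial with $\nabla f=(\partial_\theta f-ixf)\,d\theta$. Then $H^0(I\times S^1,\SJ)=0$, and
$$\Big[\sum_k g_k(x)e^{ik\theta}\,d\theta\Big]\longmapsto\big(g_k(k)\big)_{k\in I\cap\Z}$$
is an isomorphism from $H^1(I\times S^1,\SJ)$ onto $\C^{I\cap\Z}$.
\end{lemma}

\begin{proof}
On Fourier coefficients, $\nabla f=g\,d\theta$ reads $i(k-x)f_k=g_k$. Hence $\nabla$ is injective and the map above is well defined. The forms $e^{ik\theta}d\theta$ show that it is onto. If $g_k(k)=0$ for all $k\in I\cap\Z$, then every $f_k=g_k/(i(k-x))$ is smooth on $I$. For all but finitely many $k$ we have $|k-x|\ge1$ on $I$, and each derivative of $1/(k-x)$ is bounded uniformly in these $k$. So $(f_k)$ is rapidly decreasing in $C^\infty(I)$, and $\sum f_ke^{ik\theta}$ is a smooth primitive.
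\end{proof}

\begin{theorem}[\'Sniatycki]
Let $M^{2n}$ be polarized by the fibres of a proper surjective submersion $\pi:M\to B$ with connected fibres. Let $BS\subset B$ be the set of Bohr-Sommerfeld fibres, those along which $E$ has a nonzero flat section. Then $H^i(M,\SJ)=0$ for $i\ne n$, and $H^n(M,\SJ)\cong\prod_{b\in BS}\C$.
\end{theorem}

\begin{proof}
By the action-angle theorem \cite{Du}, each point of $B$ lies in a bounded coordinate box $V$ over which $\pi$ is the projection $V\times(S^1)^n\to V$ and $\omega=\sum dx_j\wedge d\theta_j$. There, $L$ differs by a flat unitary line bundle from the trivial bundle with connection $d-i\sum x_jd\theta_j$. The frame $\partial_{\theta_1}\wedge\dots\wedge\partial_{\theta_n}$ of $N$ is flat along the fibres, and its local square roots make $N^{1/2}$ a flat bundle with holonomy $\pm1$. Any flat unitary line bundle on $V\times(S^1)^n$ is isomorphic to the trivial one with connection $d-i\sum c_jd\theta_j$, for some $c\in\R^n$. After a translation of $x$, we may thus identify $\pi^{-1}(V)$ and its bundle $E$ with a product of $n$ annuli as in Lemma \ref{lem:annulus}. Then $BS\cap V=\Z^n\cap V$, so $BS$ is closed and discrete.

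For every open box $V'\subset V$, Theorem \ref{thm:Kun} and Lemma \ref{lem:annulus} show that $H^*(\pi^{-1}(V'),\SJ)$ is $\C^{BS\cap V'}$, concentrated in degree $n$. These identifications commute with restriction to smaller boxes, because $\Psi$ and the map of the lemma do. Hence $R^i\pi_*\SJ=0$ for $i\neq n$, while $R^n\pi_*\SJ$ has stalk $\C$ on $BS$ and $0$ elsewhere. A sheaf supported on a closed discrete set has no higher cohomology, and its space of sections is the product of its stalks. The Leray spectral sequence $H^s(B,R^i\pi_*\SJ)\Rightarrow H^{s+i}(M,\SJ)$ (see \cite{Br}) gives the result.
\end{proof}

\section{Applications II: Linear polarizations of the $2$-torus}

Theorem \ref{thm:Kun} also applies to some factors with dense leaves. Let $\T^2=\R^2/\Z^2$ carry the form $\omega=2\pi\ell\,dx\wedge d\theta$, so that $L$ has degree $\ell\geq1$. Polarize it by $X=\eta\,\partial_x+\partial_\theta$, with $\eta\in\R$. The computation below uses the classical Weil-Brezin transform; compare the treatment of Heisenberg nilflows by Flaminio and Forni \cite{FF}.

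\begin{theorem}\label{thm:torus}
For every $\eta$ we have $H^0(\T^2,\SJ)=0$ and $H^1(\T^2,\SJ)\cong\C^\ell$. Consequently, for every $M_2$ and every $n$,
$$H^n(\T^2\times M_2,\SJ_{12})\cong\C^\ell\otimes H^{n-1}(M_2,\SJ_2).$$
\end{theorem}

\begin{proof}
One prequantum bundle has the connection $d+2\pi i\ell\theta\,dx$, acting on the smooth functions on $\R^2$ such that
$$f(x+1,\theta)=f(x,\theta),\qquad f(x,\theta+1)=e^{-2\pi i\ell x}f(x,\theta).$$
The frame $X$ of $N$ is flat. As in the previous proof, any choice of $L$ and $N^{1/2}$ therefore only adds a constant $ic$, with $c\in\R$, to $\nabla_X$.

Write $f=\sum f_k(\theta)e^{2\pi ikx}$. The second condition becomes $f_k(\theta+1)=f_{k+\ell}(\theta)$, which turns rapid decay in $k$ into rapid decay in $\theta$. Thus $f\mapsto(f_0,\dots,f_{\ell-1})$ identifies the smooth sections with $\ell$-tuples of Schwartz functions on $\R$. On the $k$-th entry, $\nabla_X$ acts by
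$$f_k\longmapsto e^{-i\phi_k}\big(e^{i\phi_k}f_k\big)',\qquad \phi_k(\theta)=\pi\eta\,(2k\theta+\ell\theta^2)+c\,\theta .$$
Multiplication by $e^{i\phi_k}$ is an automorphism of the Schwartz space. Differentiation is injective on that space, and its image consists of the functions of integral zero. So $\nabla_X$ is injective with cokernel $\C^\ell$. The last assertion follows from Theorem \ref{thm:Kun}.
\end{proof}

\begin{remark}
For irrational $\eta$, this corrects Theorem 5.1(1) in the arXiv version of \cite{MP}, where the quantization is stated to be infinite dimensional. The argument there produces many non-exact forms, but it does not show that their classes are linearly independent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} M. Bertelson, \emph{Remarks on a K\"unneth formula for foliated de Rham cohomology}, Pacific J. Math. 252 (2011), 257--274. We refer to the preprint version, arXiv:2406.14431.

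\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, second edition, Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Du} J. J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980), 687--706.

\bibitem{FF} L. Flaminio and G. Forni, \emph{Equidistribution of nilflows and applications to theta sums}, Ergodic Theory Dynam. Systems 26 (2006), 409--433.

\bibitem{Gr} A. Grothendieck, \emph{Op\'erations alg\'ebriques sur les distributions \`a valeur vectorielle. Th\'eor\`eme de K\"unneth}, S\'eminaire Schwartz 1953/54, expos\'e 24.

\bibitem{Ko} B. Kostant, \emph{On the definition of quantization}, in G\'eom\'etrie symplectique et physique math\'ematique, CNRS, Paris, 1975.

\bibitem{Ma} S. Matsumoto, \emph{Rigidity of locally free Lie group actions and leafwise cohomology}, arXiv:1002.0393.

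\bibitem{MV} R. Meise and D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{MP} E. Miranda and F. Presas, \emph{Geometric Quantization of real polarizations via sheaves}, J. Symplectic Geom. 13 (2015), 421--462. Statement numbers refer to arXiv:1301.2551.

\bibitem{Sn} J. \'Sniatycki, \emph{On cohomology groups appearing in geometric quantization}, in Differential Geometrical Methods in Mathematical Physics, Lecture Notes in Mathematics 570, Springer, 1977, 46--66.

\bibitem{Tr} F. Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
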